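\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title[Symplectic embeddings of coverings]{On symplectic embeddings of coverings of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Greuel and Kulikov that a finite covering of the projective plane branched along a Hurwitz curve, and possibly along the line at infinity, has a resolution of singularities which is a symplectic submanifold of a projective manifold. One first-order criterion applies to the singular covering, to its resolution, and to cyclic coverings lying in rational $3$-folds. We also derive their main results on Alexander polynomials of Hurwitz curves directly from the generators of the fundamental group.
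\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Hurwitz curves, which go back to Moishezon \cite{Moi}, are real surfaces in $\CP^2$ that behave like algebraic curves with respect to one pencil of lines. Let $\mathrm{pr}=(z_0:z_1)$ be the projection from $p_\infty=(0:0:1)$, and put
$$(u_1,v_1)=(z_1/z_0,\,z_2/z_0),\qquad (u_2,v_2)=(z_0/z_1,\,z_2/z_1).$$
A closed set $\bar H\subset\CP^2$ not containing $p_\infty$ is a {\it Hurwitz curve of degree} $m$ if it is given in these two charts by equations
$$F_i(u_i,v_i)=v_i^m+\sum_{j<m}c_{j,i}(u_i)v_i^j=0$$
with smooth coefficients, multiple roots occur for only finitely many $u_i$, and $\bar H$ is complex analytic near the corresponding {\it critical points}. Near any other point, $\bar H$ is a smooth graph $v_i=\phi(u_i)$, called a {\it branch}. A Hurwitz curve {\it with negative nodes} may also have critical points where it consists of two branches meeting transversally with index $-1$. We assume that the line $L_\infty=\{z_0=0\}$ contains no critical points, and put $H=\bar H\setminus L_\infty$ and $G=\pi_1(\C^2\setminus H)$.

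As in \cite[\S3]{GK}, a transitive representation $\mu:G\to\mathfrak S_N$ is a {\it monodromy} if, at every negative node, the local meridians of the two branches act by permutations with disjoint supports. A monodromy determines an $N$-sheeted covering $f:Y\to\CP^2$, unramified outside $\bar H\cup L_\infty$ and in general singular. A compact subset of a K\"ahler manifold is a {\it symplectic variety with analytic singularities} if near each of its points it is either a symplectic submanifold or a complex analytic set. Projective spaces always carry the Fubini--Study form.

Our main purpose is to give a short proof of the following results of Greuel and Kulikov \cite[Theorem 3.1, Corollary 3.2, Theorem 4.1]{GK}.

\begin{thm}\label{main}
Let $\bar H$ be a Hurwitz curve, possibly with negative nodes, and $f:Y\to\CP^2$ the covering determined by a monodromy. Then
\begin{itemize}
\item[($i$)] $Y$ embeds in a projective space as a symplectic variety with analytic singularities;
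\item[($ii$)] a resolution of singularities of $Y$ embeds in a projective space as a symplectic submanifold.
\end{itemize}
\end{thm}

\begin{thm}\label{cyclic}
Let $\bar H$ be a Hurwitz curve without negative nodes, and $Y$ the cyclic covering defined by sending all meridians of $H$ to $1\in\Z/n\Z$. Then a resolution of singularities of $Y$ is a symplectic submanifold of a rational projective $3$-fold with an integral K\"ahler form.
\end{thm}

In \cite{GK}, $Y$ is embedded by local functions multiplied by cut-offs. The image is then contracted by a two-parameter family of linear maps, and its tangent spaces are compared with those of linear varieties, case by case according to how the charts overlap. Blow-ups need a further argument, and the corresponding computation for cyclic coverings is omitted.

Here the image stays fixed and the ambient K\"ahler form changes: we add to it $\ell$ times the form pulled back from the plane. The square of the new form on $Y$ is a quadratic polynomial in $\ell$ with non-negative leading coefficient. Where this coefficient vanishes, the next one is positive as soon as $\ker df$ is embedded as a positively oriented complex line. This condition is unaffected by cut-offs pulled back from the plane and by resolution of singularities, and it is immediate for an equation $w^n=s$. So Proposition \ref{key} yields all three embeddings.

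Adding a large multiple of a form pulled back from the base is Thurston's device \cite{Th}; see \cite{Go} for a general development. Auroux \cite[Proposition 10]{Au} used it to construct a symplectic form on a non-singular generic covering, and Proposition \ref{key} is an ambient version of his argument. The use of cut-offs, as in Whitney's embedding theorem, and the equation $w^n=s$ are taken from \cite{GK}. No result of these papers is assumed. We need two classical theorems, which are also used in \cite{GK}.

\begin{itemize}
\item[(GR)] (Grauert--Remmert \cite{GR}.) A finite unramified covering of the complement of an analytic curve in a complex surface extends uniquely to a finite holomorphic map from a normal complex surface.
\item[(H)] (Hironaka \cite{Hi}; see \cite[Theorem 1.6 and \S13]{BM}.) If an analytic subset $X$ of a complex manifold has compact singular locus, then its proper transform becomes non-singular after finitely many blow-ups of the ambient manifold with non-singular centres lying over $\Sing X$.
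\end{itemize}

The other subject of \cite{GK} is the Alexander polynomial. Let $K$ be the kernel of the homomorphism $\nu:G\to\Z$ sending all meridians to $1$. Conjugation by a meridian induces an automorphism $h$ of $K/K'$, and the {\it Alexander polynomial} is $\Delta(t)=\det(h_\C-t\,\mathrm{Id})$, where $h_\C$ acts on $(K/K')\otimes\C$.

\begin{thm}\label{alex}
Let $\bar H$ be a Hurwitz curve (or a topological Hurwitz curve, see \cite{GK}) of degree $m$ with $k$ irreducible components. Then
\begin{itemize}
\item[($i$)] $\Delta\in\Z[t]$, $\Delta(0)=\pm1$, the roots of $\Delta$ are $m$-th roots of unity, and $h_\C$ is semisimple;
\item[($ii$)] $\Delta$ divides $(t-1)(t^m-1)^{m-2}$ if $m\geq2$, and the root $1$ has multiplicity $k-1$;
\item[($iii$)] if $k=1$, then $\Delta$ is reciprocal of even degree and $\Delta(1)=1$; if in addition $m$ is a prime power, then $K/K'$ is finite and $\Delta=1$.
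\end{itemize}
\end{thm}

This contains Theorems 0.1, 0.2 and Corollary 0.3 of \cite{GK}. The proof there rests on Kulikova's theorem that $K$ is finitely presented \cite{Ko} and on Reidemeister--Schreier rewriting. We need neither, and use only the module structure of $K/K'$, as Kulikov \cite{Ku2} did for irreducible curves. The results of \cite{GK} on Betti numbers and on uniqueness of the symplectic structure are not treated here.

Theorem \ref{main} is proved in sections \ref{s1}--\ref{s3}, Theorem \ref{cyclic} in section \ref{s4}, and Theorem \ref{alex} in section \ref{s5}.

\section{Local description of the coverings}\label{s1}

Let $u=u_0$ be either $L_\infty$ or a fibre of $\mathrm{pr}$ containing a critical point. Replace each branch $v=\phi(u)$ through a non-critical point of this fibre by $v=\phi(u_0+\beta(u)(u-u_0))$, where the smooth function $\beta$, $0\leq\beta\leq1$, vanishes near $u_0$ and equals $1$ outside a small disc. This is an isotopy supported near these points, so it does not change the covering. Thus, as in \cite[\S1]{GK}, we may assume that
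\begin{equation}\label{flat}
\text{\it near these points the branches are given by } v=\mathrm{const}.
\end{equation}
Denote by $S$ the finite set consisting of the analytic critical points and the points of $\bar H\cap L_\infty$.

\begin{lem}\label{positive}
For small $\lambda>0$, the Fubini--Study form
$$\omega=\tfrac{i}{2\pi}\,\partial\bar\partial\log|\zeta|^2,\qquad \zeta=(z_0,z_1,\lambda z_2),$$
is positive on every branch $v=\phi(u)$ of $\bar H$, oriented by $u$.
\end{lem}

\begin{proof}
Near $S$ the branches are holomorphic, so any $\lambda$ will do. The rest of $\bar H$ is covered by finitely many compact pieces of branches. On them $\omega$ converges, as $\lambda\to0$, to the pull-back under $\mathrm{pr}$ of the area form of $\CP^1$, which is positive.
\end{proof}

Fix such an $\omega$. Over a neighbourhood of $S\cup L_\infty$ the branch locus is analytic, so by (GR) $Y$ is a normal complex surface there and $f$ is holomorphic. Near a point $y\notin f^{-1}(S)$, the space $Y$ has coordinates $(a,b)\in\C^2$, with $b(y)=0$, such that in suitable holomorphic coordinates $(u,v)$ on the plane
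\begin{equation}\label{model}
f(a,b)=(a,\ \phi(a)+b^r),\quad r\geq1,\quad \omega>0\text{ on the graph of }\phi .
\end{equation}
If $f$ is unramified at $y$, we take $r=1$ and $\phi=0$. If it is ramified along $L_\infty$, we take $\phi=0$ and let $v=0$ be an equation of $L_\infty$. If it is ramified along a branch of $H$, we take $(u,v)=(u_1,v_1)$ and let $\phi$ be this branch. Points over negative nodes are included: since $\mu$ is a monodromy, $f$ is ramified at such a point along at most one branch.

These charts define the smooth structure of $Y\setminus f^{-1}(S)$. Moreover,
\begin{equation}\label{compat}
\text{\it near a ramification point all charts are holomorphically related.}
\end{equation}
Indeed, two charts over a branch of $H$ differ by multiplying $b$ by a root of unity. Wherever $\phi$ is holomorphic, the chart is holomorphic for the structure given by (GR), by the uniqueness of that structure.

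\section{Symplectic varieties over the projective plane}\label{s2}

Let $P$ be a projective manifold and $q:P\to\CP^2$ a holomorphic map. We call a compact set $X\subset P$ {\it adapted} if each $x\in X$ satisfies one of the following conditions.
\begin{itemize}
\item[(A1)] Near $x$, the set $X$ is complex analytic.
\item[(A2)] Near $x$, the set $X$ is a smooth submanifold with coordinates $(a,b)$, $b(x)=0$, in which $q|_X$ has the form \eqref{model}. If $r\geq2$, the $b$-axis in $T_xX$, oriented by $b$, is a complex line in $T_xP$ with its complex orientation.
\end{itemize}

\begin{prop}\label{key}
If $X$ is adapted, then $P$ has a holomorphic embedding in a projective space under which $X$ is a symplectic variety with analytic singularities.
\end{prop}

\begin{proof}
Take any projective embedding of $P$, with homogeneous coordinates $Z_j$ and induced form $\Omega$. For $\ell\geq1$, the products $\sqrt{\ell!/\alpha!}\,(\zeta\circ q)^\alpha Z_j$, $|\alpha|=\ell$, define another embedding (Veronese and Segre). Their squared moduli sum to $|\zeta\circ q|^{2\ell}|Z|^2$, so this embedding induces the K\"ahler form
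$$\Omega_\ell=\ell\,q^*\omega+\Omega .$$
Every $\Omega_\ell$ is symplectic on the non-singular part of an analytic set. By compactness, it remains to show that a point $x$ of type (A2) has a neighbourhood in $X$ on which $\Omega_\ell$ is non-degenerate for all large $\ell$.

Let $dV$ be the standard volume form in the coordinates $(a,b)$. On $X$ we have
$$\Omega_\ell^2=(\ell^2A+2\ell B+C)\,dV,$$
where $(q^*\omega)^2=A\,dV$, $q^*\omega\wedge\Omega=B\,dV$ and $\Omega^2=C\,dV$. The real Jacobian of \eqref{model} is $r^2|b|^{2r-2}$. Hence $A\geq0$, and $A(x)>0$ if $r=1$.

If $r\geq2$, the differential of $q|_X$ at $x$ kills the $b$-axis and maps the $a$-axis onto the tangent plane of the graph of $\phi$. So on $T_xX$ the form $q^*\omega$ is a positive multiple of $i\,da\wedge d\bar a$. By (A2), $\Omega$ is positive on the $b$-axis. Therefore $B(x)>0$.

Thus, on a small compact neighbourhood of $x$, either $A>0$, or $A\geq0$ and $B>0$. In both cases $\ell^2A+2\ell B+C>0$ there for all large $\ell$.
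\end{proof}

\begin{cor}\label{res}
If $X$ is adapted, then there are a composition $\sigma:P'\to P$ of blow-ups with non-singular centres over $\Sing X$, and a projective embedding of $P'$, under which the proper transform $X'$ of $X$ is a symplectic submanifold.
\end{cor}

\begin{proof}
The set $\Sing X$ is compact, and $X$ is analytic in a neighbourhood $U$ of it. Apply (H) to $X\cap U$. The centres are compact, so the same blow-ups can be performed on $P$, and they produce a projective manifold $P'$. The set $X'$ is a complex submanifold over $U$ and coincides with $X$ away from $\Sing X$. Hence it is smooth and adapted with respect to $q\circ\sigma$, and Proposition \ref{key} applies.
\end{proof}

\section{Embeddings of coverings branched along Hurwitz curves}\label{s3}

Theorem \ref{main} follows from Proposition \ref{key}, Corollary \ref{res} and the next lemma, in which $q$ is the projection to the first factor.

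\begin{lem}\label{embed}
There is an embedding $\iota=(f,g):Y\to\CP^2\times\C^M$ whose image is adapted in $\CP^2\times\CP^M$.
\end{lem}

\begin{proof}
Call a vector-valued function on an open subset of $Y$ {\it admissible} if it is holomorphic near the points over $S$, smooth elsewhere, and its differential is complex linear on the $b$-axis at every ramification point not over $S$.

Each $y\in Y$ has a neighbourhood $U$ with an admissible function $w$ such that $(f,w)$ embeds $U$. Namely, take $w=b$ if $f(y)\notin S$, and a local holomorphic embedding of $Y$ in an affine space if $f(y)\in S$. Both are admissible by \eqref{compat}.

Since $f$ is finite, we can shrink $U$ so that $f(y)\notin f(\partial U)$. Choose a smooth function $\chi$ on $\CP^2$ which equals $1$ near $f(y)$ and vanishes near $f(\partial U)\cup(S\setminus\{f(y)\})$. Put $\rho=\chi\circ f$ on $U$. Then $\rho$ and $\rho w$ vanish near $\partial U$, and we extend them by zero to $Y$. They are admissible. Indeed, $\rho$ is locally constant near $f^{-1}(S)$. At any other ramification point $df$ vanishes on the $b$-axis, so on this axis
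$$d\rho=0,\qquad d(\rho w)=\rho\,dw .$$

The interiors of the sets $\{\rho=1\}$ cover $Y$. Choose a finite subcover $\{V_j\}$, with corresponding data $U_j,\rho_j,w_j$, and let $g$ consist of all the functions $\rho_j$ and $\rho_jw_j$. On $V_j$ the map $\iota$ has $(f,w_j)$ among its components, so it is a local embedding. If $y\in V_j$ and $\iota(y')=\iota(y)$, then $\rho_j(y')=1$. Hence $y'\in U_j$ and $(f,w_j)(y')=(f,w_j)(y)$, that is, $y'=y$. As $Y$ is compact, $\iota$ is an embedding. Admissibility of $g$ gives (A1) over $S$ and (A2) elsewhere.
\end{proof}

\section{Cyclic coverings in rational $3$-folds}\label{s4}

\begin{proof}[Proof of Theorem \ref{cyclic}]
On a non-critical fibre, $z_0^mF_1$ and $z_1^mF_2$ are monic polynomials in $z_2$ with the same simple roots. So they agree, and by continuity they define a smooth section $F$ of $\mathcal O(m)$ over $\CP^2\setminus\{p_\infty\}$. By \eqref{flat}, the roots of $F$ are holomorphic over a punctured disc about each critical value. Its coefficients are continuous, so they are holomorphic on the whole disc. Also by \eqref{flat}, for small $|u_2|$ the section $F$ equals a polynomial $F_0=\prod_j(z_2-c_jz_1)$.

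Both $F/z_2^m$ and $F_0/z_2^m$ tend to $1$ at $p_\infty$, so their real parts are positive on a small ball about $p_\infty$. Take a cut-off $\chi$, $0\leq\chi\leq1$, supported in this ball and equal to $1$ near $p_\infty$. Then
$$s=(1-\chi)F+\chi F_0$$
is a smooth section of $\mathcal O(m)$ over $\CP^2$ with zero set $\bar H$. It is holomorphic near $S\cup L_\infty$.

Choose $d\geq0$ such that $\kappa=(m+d)/n$ is an integer. Let $q:P\to\CP^2$ be the $\CP^1$-bundle compactifying the total space of $\mathcal O(\kappa)$, and let
$$X=\{w^n=z_0^d\,s\}\subset\mathcal O(\kappa)\subset P .$$
Since $s$ winds once around each meridian of $H$, the restriction of $X$ to $\C^2\setminus H$ is the given cyclic covering. Hence $Y$ is obtained by normalizing $X$ where it is analytic.

The set $X$ is adapted. It satisfies (A1) over $S\cup L_\infty$, and (A2) with $r=1$ outside $\bar H\cup L_\infty$. Near a non-critical point of $H$, its equation is $w^n=e^n\,(v-\phi(u))$ with $e(u,v)$ smooth and non-vanishing. There $X$ is parametrized by
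$$(u,v,w)=(a,\ \phi(a)+b^n,\ e\,b).$$
For $n\geq2$, the differential at $b=0$ acts on the $b$-axis by $\xi\mapsto(0,0,e\xi)$, so (A2) holds.

Now apply Corollary \ref{res}. The $3$-fold $P'$ is rational because $P$ is, and the form induced by its projective embedding is integral. The map $X'\to X$ factors through the normalization, so the symplectic submanifold $X'\subset P'$ is a resolution of $Y$.
\end{proof}

\section{Alexander polynomials of Hurwitz curves}\label{s5}

By the Zariski--van Kampen theorem, $G$ is generated by meridians $x_1,\dots,x_m$ lying in a generic fibre, and $G/G'\simeq\Z^k$. The product $c=x_1\cdots x_m$ is central, because the braid monodromy along a large circle is the full twist, which acts as conjugation by $c$ (see \cite[\S6]{Ku1}). Nothing else about $G$ is needed.

\begin{proof}[Proof of Theorem \ref{alex}]
Put $x=x_m$, $a_i=x_ix^{-1}$, and regard $W=K/K'$ as a $\Z[t,t^{-1}]$-module with $t$ acting as $h$.

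($i$) The action of $g\in G$ on $W$ by conjugation depends only on $\nu(g)$. Since $c$ is central and $\nu(c)=m$, we get $h^m=\mathrm{Id}$. The group $K$ is the normal closure of $a_1,\dots,a_{m-1}$, so the finitely many elements $h^ja_i$, $0\leq j<m$, generate $W$ as an abelian group. Thus $h_\C$ is given by an integer matrix whose $m$-th power is the identity, and ($i$) follows.

($ii$) We have
$$cx^{-m}=a_1\,(xa_2x^{-1})\cdots(x^{m-2}a_{m-1}x^{2-m}).$$
So $cx^{-m}$, which is fixed by $h$, can replace $a_1$ among the generators of the module $W$. Hence $W$ is a quotient of
$$\Z[t]/(t-1)\oplus\bigl(\Z[t]/(t^m-1)\bigr)^{m-2},$$
which gives the divisibility. Since $G/K$ is cyclic, $G'=[G,K]$, and therefore
$$W/(h-1)W=K/G'\simeq\Z^{k-1}.$$
As $h_\C$ is semisimple, the root $1$ has multiplicity $k-1$.

($iii$) If $k=1$, then $h-1$ is surjective on $W$, so $\Delta(1)=\pm1$. Then $\Delta(-1)$ is odd, and neither $1$ nor $-1$ is a root. The roots therefore split into pairs $\theta,\bar\theta=\theta^{-1}$, and $\Delta=\prod(t-\theta)(t-\bar\theta)$. This polynomial is reciprocal, has even degree and is positive at $1$. Finally, if $m$ is a power of a prime $p$, then $(t-1)^m\equiv t^m-1\pmod p$. Hence $W=(h-1)^mW\subset pW$, and the finitely generated group $W$ is finite.
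\end{proof}

\end{document}
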